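\documentclass[amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Bell Experiments in Space without Fair Sampling:\\ The Optimal Trade-Off between Loss and Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A satellite can send entangled photons to ground stations more than 1600~km apart, but so few pairs arrive that Bell tests over such links have had to assume fair sampling. We determine how much loss can be tolerated without this assumption. For photons entangled in $d$ modes with visibility $v$ the limit is $10\,d\log_{10}[1/(1-v)]+o(d)$ decibels, however the loss is divided between the two downlinks. We construct a Bell inequality which reaches this limit and a local model which shows that it cannot be exceeded. A second, explicit inequality is predicted to be violated with 512 modes over a 63~dB double downlink with night-time background, without heralding or quantum memories.
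\end{abstract}

\maketitle

\section{\label{intro}Introduction}

Satellites distribute entanglement over very long distances, at the price of very high loss. \textit{Kaltenbaek et al.}~\cite{Kaltenbaek} proposed a Bell experiment between two ground stations more than 1600~km apart and estimated an attenuation of 63~dB, so that one pair in two million is detected. An experiment of this kind has since been performed over 1203~km~\cite{Yin}. Both the proposal and the experiment evaluate the CHSH inequality on the detected pairs alone. They therefore exclude only those local models in which the detected pairs are a fair sample of the emitted ones~\cite{Pearle}. This assumption can be avoided by heralding~\cite{Hensen,Mycroft} or by certifying the arrival of each photon~\cite{Cabello}. Here we keep the original architecture, with one orbiting source of pairs and two receivers.

It is known that high-dimensional entanglement helps. \textit{Massar}~\cite{Massar} showed that the required efficiency can fall exponentially with the local dimension $d$. Explicit noise-free thresholds include 0.469 for $d=512$~\cite{Miklin} and 0.326 for $d=32$~\cite{Xu}. The latter family of tests reaches arbitrarily low efficiencies at larger $d$, but is very sensitive to noise. Noise is in fact the decisive parameter, since noise-free correlations cannot be simulated with any finite classical message once $d\ge4$~\cite{deGois,Castellano}. It is also unavoidable in a downlink, which always collects background light. To our knowledge, the loss that can be tolerated at a given level of noise has not been determined.

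In the first part of this paper we find this loss, to leading order in $d$, for every level of white noise. In the second part we derive a simpler inequality with explicit constants and apply it to the link budget of Ref.~\cite{Kaltenbaek}. All results are analytical.

\section{\label{limits}Fundamental Limits of Bell Tests in Space}

This part contains
\begin{itemize}
\item the statement of the loss limit and its relation to earlier work (see Sect.~\ref{statement}),
\item a Bell inequality which is violated up to this limit (see Sect.~\ref{inequality}), and
\item a local model for all measurements beyond it (see Sect.~\ref{model}).
\end{itemize}

\subsection{\label{statement}Loss, noise and dimension}

In each trial a source emits a state $\rho$ on $\mathbb{C}^d\otimes\mathbb{C}^d$. Alice and Bob choose their settings independently and detect their photons with probabilities $\eta_A$ and $\eta_B$. A missing click counts as an outcome, and no trial is discarded. A local model is a mixture of deterministic strategies, each of which assigns an outcome or ``no click'' to every local setting. We write $|\Phi\rangle=d^{-1/2}\sum_k|kk\rangle$ and call $F=\langle\Phi|\rho|\Phi\rangle$ the fidelity. White noise gives the isotropic state
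\begin{equation}
\rho_v=v\,|\Phi\rangle\langle\Phi|+(1-v)\,\openone/d^2 ,
\end{equation}
which has $F\ge v$. For any fixed visibility $0<v<1$ we prove the following two statements.

\medskip\noindent
(i) \textit{Let $s>1-v$. For every sufficiently large $d$ there are finitely many projective measurements and a Bell inequality which is violated by every state with $F\ge v$ whenever}
\begin{equation}
\eta_A\eta_B\ge s^d. \label{nonlocal}
\end{equation}

\noindent
(ii) \textit{For every $d\ge2$, the statistics of arbitrary generalized measurements on $\rho_v$, including all no-click events, have a local model whenever}
\begin{equation}
\eta_A\eta_B\le\Big(\frac{v}{4d}\Big)^2(1-v)^{d-1}. \label{local}
\end{equation}

The critical total attenuation for $\rho_v$ is thus
\begin{equation}
\Big[10\,d\,\log_{10}\frac{1}{1-v}+o(d)\Big]\ \mathrm{dB}, \label{law}
\end{equation}
regardless of how it is shared between the two links. Asymptotically, each mode allows 10~dB of loss at $v=0.9$ and 3~dB at $v=0.5$.

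The closest earlier results are the following. \textit{Barizien et al.}~\cite{Barizien} recently obtained violations for $\eta_A\eta_B>2^{-0.0225d+O(\log d)}$, i.e.~0.07~dB per mode, in the absence of noise. At fixed $v<1$, their Eq.~(23) restricts the tolerated attenuation in decibels to order $\sqrt d$. \textit{Montanaro}~\cite{Montanaro} proved that simulating $|\Phi\rangle$ with a sufficiently small constant error takes $\Omega(d)$ bits of communication, with unspecified constants. Bounds of this type are closely tied to loss-resistant Bell inequalities~\cite{Laplante}. In the opposite direction, \textit{Sekatski et al.}~\cite{Sekatski} proved that all measurements on $\mathbb{C}^d$ with visibility $v$ and efficiency $\eta\le(1-v)^{d-1}$ are jointly measurable, and hence give local statistics. Statement (i) shows that their exponent is attained by a Bell test. Statement (ii) replaces the efficiency of one link by the product of both, which for equal links halves the previous upper limit on the attenuation in decibels.

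\subsection{\label{inequality}A Bell inequality which reaches the limit}

The inequality tests the distribution of the overlap $z$ between the two detected basis vectors. Quantum physics predicts a dip at $z=0$. We show that in a local strategy with coincidence probability at least $s^d$, the variable $z$ contains Gaussian noise whose variance is asymptotically at least $s$. For $s>1-v$ this noise fills the dip.

Gaussian components of inner products were found by \textit{Chakrabarti and Regev}~\cite{Chakrabarti} and by \textit{Anselm et al.}~\cite{Anselm} for vectors of nearly maximal entropy; see Ref.~\cite{Jiang} for log-concave vectors. We need the optimal variance for an arbitrary entropy deficit proportional to $d$.

We may assume $s<1$. Fix numbers $s_0$, $s_1$ and $t>0$ with
\begin{equation}
1-v<s_0<s_1,\qquad s_1e^{10t}<s. \label{parameters}
\end{equation}
Constants implied by $O(\cdot)$ may depend on these numbers and on the order of the moment considered, but not on $d$ or on the strategy. We identify $\mathbb{C}^d$ with $\mathbb{R}^{2d}$, where $a\cdot b=\Real a^\dagger b$. The symbol $\|\cdot\|$ denotes the Hilbert--Schmidt norm of a matrix or tensor.

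\subsubsection{Measurements and score}

Divide the unitary group into finitely many cells of diameter at most $e^{-d}$ in operator norm and of Haar measure $\pi_x>0$. Pick a unitary $U_x$ in each cell. Alice chooses $x$ with probability $\pi_x$ and measures in the basis $U_x|i\rangle$. Bob chooses $y$ likewise and measures in the complex conjugate of the basis $U_y|j\rangle$. To their clicks we assign
\begin{equation}
a=\sqrt d\,U_x|i\rangle,\qquad b=\sqrt d\,U_y|j\rangle,\qquad z=a^\dagger b/\sqrt d .
\end{equation}
Let $\sigma(x,i)=\pi_x/d$ be the reference distribution. Replacing $U_x$ by a Haar-random element of its cell gives a vector $\tilde a$ with $|\tilde a-a|\le\sqrt d\,e^{-d}$. Under $\sigma$, this vector is uniform on the sphere of radius $\sqrt d$.

To define the score, put $\tau=1-s_0$ and $\xi_0=1-\tau/v>0$. Choose an integer $N\geq1$ with $3/(2N+3)<\xi_0$, and let $q=\sum_{j=0}^N c_jL_j$, where $L_j$ are the Laguerre polynomials and $c_j=N+1-j$. Orthonormality and the three-term recurrence give
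\begin{equation}
\frac{\int_0^\infty \xi\, q^2e^{-\xi}d\xi}{\int_0^\infty q^2e^{-\xi}d\xi}
=\frac{\sum_{j=0}^N(j+1)(c_j-c_{j+1})^2}{\sum_{j=0}^N c_j^2}=\frac{3}{2N+3}.
\end{equation}
Set $V(z)=q(\xi)^2+c'(1+\xi)^{2N}$ with $\xi=|z|^2/\tau$. For small enough $c'>0$ and some $c>0$ we then have
\begin{equation}
\int_0^\infty(\xi-\xi_0)\,V\,e^{-\xi}d\xi<0,\qquad V(z)\ge c\,(1+|z|)^{4N}. \label{Vprop}
\end{equation}
The score is $W=\exp(-s_0\nabla^2/4)\,V$, where the series terminates. It is a polynomial in $|z|^2$ which does not depend on $d$. If $Z_0$ is a circular complex Gaussian variable with $\E|Z_0|^2=s_0$, then
\begin{equation}
\E\,W(z+Z_0)=V(z). \label{heat}
\end{equation}

Let $\chi_A,\chi_B\in\{0,1\}$ indicate the clicks, and let $W_{\max}=O(d^{2N})$ be the maximum of $|W|$ on $|z|\le\sqrt d$. We will show that for large $d$ every local model obeys
\begin{equation}
I:=\E\big[\chi_A\chi_B\,W(z)\big]\ \ge\ -\theta\,W_{\max},\qquad \theta=d^2\,(s_1e^{10t})^d. \label{bell}
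\end{equation}

\subsubsection{The quantum value}

Quantum physics predicts
\begin{equation}
I=\eta_A\eta_B\,\E_{\sigma\times\sigma}\big[\Tr(\rho\;aa^\dagger\otimes b^*b^T)\,W(z)\big].
\end{equation}
Replacing $a,b$ by $\tilde a,\tilde b$ changes the average by an exponentially small amount. The average is then invariant under rotations $U\otimes U^*$ of $\rho$. We may therefore replace $\rho$ by the isotropic state of equal fidelity~\cite{Horodecki}, whose visibility is $v'\ge v-O(d^{-2})$. The trace becomes $1-v'+v'|z|^2$.

For uniform vectors, $\E|z|^{2k}=d^k\,k!\,(d-1)!/(d+k-1)!$ tends to $k!$. Hence, with a standard complex Gaussian variable $Z$,
\begin{equation}
I=\eta_A\eta_B\,[Q(v')+o(1)],\qquad Q(v)=\E\big[(1-v+v|Z|^2)\,W(Z)\big].
\end{equation}
Write $Z=Z_0+Z_1$ with independent Gaussian terms of variances $s_0$ and $\tau$. Since $\E(|Z_1|^2\,|\,Z)=\tau^2|Z|^2+\tau(1-\tau)$, Eqs.~(\ref{heat}) and (\ref{Vprop}) give
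\begin{equation}
Q(v)=\E\Big[\Big(1-\frac v\tau+\frac{v|Z_1|^2}{\tau^2}\Big)V(Z_1)\Big]
=\frac v\tau\int_0^\infty(\xi-\xi_0)\,V\,e^{-\xi}d\xi<0 .
\end{equation}
Formally this is the deconvolution which defines the nonclassical depth~\cite{Lee} of a single photon mixed with vacuum.

The function $Q$ is affine with $Q(0)=\E V(Z_1)>0$, so it is decreasing. Under condition (\ref{nonlocal}) we thus have $I\le-|Q(v)|\,s^d/2$ for large $d$. By (\ref{parameters}), this violates (\ref{bell}). It remains to prove (\ref{bell}).

\subsubsection{\label{decomposition}Decomposition of a local strategy}

Call a distribution of $a$ \textit{regular} if every real polynomial $p$ on $\mathbb{R}^{2d}$ satisfies
\begin{equation}
\Var p(a)\le2\sum_{j\ge1}\frac{\E\|\nabla^jp(a)\|^2}{j!\,t^j}. \label{regular}
\end{equation}
We claim that \textit{every distribution $\mu$ on finitely many vectors of length $\sqrt d$ is a mixture of regular distributions $\nu\le e^{5td}\mu$ and a remainder of weight at most $e^{-td}$.} The construction is in the spirit of the entropy-efficient decompositions of Refs.~\cite{Austin,Eldan}. It uses the known relation between second variations of relative entropy and maximal correlation~\cite{Anantharam}.

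Let $Y=a+G/\sqrt t$, with $G$ standard Gaussian on $\mathbb{R}^{2d}$. Denote the law of $Y$ by $\mathcal{N}_a$ for fixed $a$ and by $\mathcal{N}_\nu$ for $a$ drawn from $\nu$. Among all distributions on the support of $\mu$, let $\nu$ maximize
\begin{equation}
J(\nu)=2D(\mathcal{N}_\nu\|\mathcal{N}_0)-D(\nu\|\mu),
\end{equation}
where $D$ is the relative entropy. Up to an additive constant, the derivative of $D(\mathcal{N}_\nu\|\mathcal{N}_0)$ with respect to $\nu(a)$ is
\begin{equation}
\phi(a)=\E_{Y\sim\mathcal{N}_a}\ln\sum_{a'}\nu(a')\,e^{t\,Y\cdot a'-td/2}=\frac{td}{2}-D(\mathcal{N}_a\|\mathcal{N}_\nu).
\end{equation}
The second form gives $\phi\le td/2$. Jensen's inequality applied to the first gives $\phi\ge-3td/2$. The first term of $J$ therefore has bounded slope, whereas $-D(\nu\|\mu)$ has infinite inward slope at the boundary of the simplex. So $\nu$ has full support. Stationarity gives $\ln(\nu/\mu)=2\phi+\mathrm{const}$, and hence $\nu\le e^{4td}\mu$.

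Next, vary $\nu$ to $(1+\epsilon f)\nu$ with $\E_\nu f=0$. The second derivative of $J$ cannot be positive, which means $2\Var\E(f|Y)\le\Var f$. The conditional expectation is the best estimator of $f$, so every function $h(Y)$ has
\begin{equation}
\E\,[f-h(Y)]^2\ge\Var f-\Var\E(f|Y)\ge\tfrac12\Var f .
\end{equation}
Adding a constant to $f$ does not affect this. Take $f=p(a)$ and $h=\exp(-\nabla^2/2t)\,p$, so that $\E[h(Y)|a]=p(a)$. The Hermite expansion in $G$ gives $\Var[h(Y)|a]=\sum_{j\ge1}\|\nabla^jp(a)\|^2/(j!\,t^j)$. This proves (\ref{regular}) for $\nu$.

Finally, subtract from $\mu$ the largest multiple of $\nu$ that leaves it nonnegative. This removes at least one point from the support. Repeat the construction with the normalized remainder until the remaining weight is below $e^{-td}$. Every normalized remainder used is at most $e^{td}\mu$, which proves the claim.

\subsubsection{Cumulants of a regular distribution}

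Let $\kappa_k$ be the $k$-th cumulant tensor of a regular distribution. We show that for $k\ge2$ and every vector $u$
\begin{equation}
\|\kappa_k(u,\cdot)\|=O(|u|),\qquad\|\kappa_k\|=O(\sqrt d). \label{cumulants}
\end{equation}
With $\Lambda(u)=\ln\E e^{u\cdot a}$, define the symmetric Appell tensors $H_k$ by
\begin{equation}
e^{u\cdot a-\Lambda(u)}=\sum_{k\ge0}\langle H_k(a),u^{\otimes k}\rangle/k! . \label{appell}
\end{equation}
For a symmetric tensor $T$ and $k\ge1$, the polynomial $\langle T,H_k\rangle$ has mean zero. Its $j$-th derivative is $k!/(k-j)!$ times the partial contraction of $T$ with $H_{k-j}$. Induction with (\ref{regular}) therefore gives $\E\langle T,H_k\rangle^2\le C_k\|T\|^2$, where
\begin{equation}
C_0=1,\qquad C_k=2\sum_{j=1}^k\frac{1}{j!\,t^j}\Big(\frac{k!}{(k-j)!}\Big)^2C_{k-j}.
\end{equation}
Multiplying (\ref{appell}) by $a$ and averaging yields $\nabla\Lambda(u)$. Comparing coefficients, we find $\kappa_{k+1}(u,T)=\E[\langle u,H_1\rangle\langle T,H_k\rangle]$ for $k\ge1$. The Cauchy--Schwarz inequality now gives the first bound in (\ref{cumulants}). Summing its square over an orthonormal basis gives the second. In particular, the covariance matrix $\Sigma=\kappa_2$ has bounded operator norm.

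\subsubsection{\label{gauss}Gaussian fluctuations of the overlap}

Let $a=m_A+\delta a$ and $b=m_B+\delta b$ be independent and regular, with means $m_A$ and $m_B$. Split the overlap as $z=z_0+\ell+w$, where
\begin{equation}
z_0=\frac{m_A^\dagger m_B}{\sqrt d},\qquad
\ell=\frac{\delta a^\dagger m_B+m_A^\dagger\delta b}{\sqrt d},\qquad
w=\frac{\delta a^\dagger\delta b}{\sqrt d}.
\end{equation}
Let $g$ be a centered Gaussian variable in $\mathbb{C}=\mathbb{R}^2$ which has the covariance matrix of $w$ and is independent of $\ell$. We claim that \textit{every joint moment of $(\ell,w)$ is $O(1)$ and differs from the same moment of $(\ell,g)$ by $O(d^{-1/4})$.}

Such a moment is a finite sum of averages of products. Each product has $k$ bilinear factors $\delta a\cdot O_r\delta b/\sqrt d$, with $O_r$ orthogonal, and some linear factors $u\cdot\delta a$ or $u\cdot\delta b$, with $|u|\le1$. Expand the averages over $a$ and over $b$ into cumulants. A term of the expansion is labelled by a partition of the occurrences of $\delta a$ and a partition of those of $\delta b$. It has the form
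\begin{equation}
d^{-k/2}\,\big\langle T_A,(O_1\otimes\dots\otimes O_k)\,T_B\big\rangle , \label{term}
\end{equation}
where $T_A$ and $T_B$ are tensor products of one cumulant per block, with the linear slots contracted.

Consider a block with $j$ bilinear and $j'$ linear slots. It vanishes if $j+j'=1$. Otherwise, by (\ref{cumulants}), its norm is $O(1)$ if $j'\ge1$ and $O(\sqrt d)$ if $j'=0$. The norm is thus always $O(d^{j/4})$. It is $O(d^{(j-1)/4})$ unless $j=0$ or $(j,j')=(2,0)$. By the Cauchy--Schwarz inequality, (\ref{term}) is $O(1)$. It is $O(d^{-1/4})$ unless both partitions pair the bilinear slots among themselves.

In these remaining terms, the partitions of the linear slots sum to the moment of the linear factors alone. The two pairings of the bilinear slots together form cycles. Each cycle contributes the trace of a product of matrices of bounded operator norm, which is $O(d)$. There are $k/2$ cycles if the two pairings coincide and fewer otherwise. Up to $O(1/d)$, only coinciding pairings survive, and their sum is Wick's formula for $g$. This proves the claim.

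\subsubsection{Entropy bounds the size of the fluctuations}

Suppose in addition that the two distributions are bounded by $e^{D_A}\sigma$ and $e^{D_B}\sigma$. We show that for every angle $\varphi$
\begin{equation}
\Var\Real(e^{i\varphi}w)\ge\tfrac12\,e^{-(D_A+D_B)/d}-O(d^{-1/2}). \label{variance}
\end{equation}

Let $X_A=r\tilde a$, where $r\sqrt d$ is the length of an independent standard Gaussian vector in $\mathbb{C}^d$. The density of $X_A$ is at most $e^{D_A}\pi^{-d}e^{-|X|^2}$, and $\E|X_A|^2=d$. Its differential entropy is therefore at least $d\ln(\pi e)-D_A$. The entropy is also at most that of a Gaussian with the same real covariance matrix $\Gamma_A$, namely $d\ln(\pi e)+\frac12\ln\det(2\Gamma_A)$. Hence $\det(2\Gamma_A)\ge e^{-2D_A}$. Define $X_B$ and $\Gamma_B$ in the same way, with independent randomness.

Let $O$ be multiplication by $e^{i\varphi}$, and let $\delta X$ denote the centered vectors. The inequality of arithmetic and geometric means gives
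\begin{equation}
\E(\delta X_A\cdot O\,\delta X_B)^2=\Tr(\Gamma_AO\Gamma_BO^T)\ge2d\,(\det\Gamma_A\det\Gamma_B)^{1/2d}\ge\frac d2\,e^{-(D_A+D_B)/d}.
\end{equation}
Since $\E(r-1)^2\le\E(r^2-1)^2=1/d$, we have $\E|X_A-a|^2\le4$, and likewise for Bob. The two sides are independent, and $\Sigma_A$ and $\Sigma_B$ have bounded operator norm. So $\delta X_A\cdot O\,\delta X_B$ and $\delta a\cdot O\,\delta b$ differ by $O(1)$ in root mean square. Division by $\sqrt d$ gives (\ref{variance}).

\subsubsection{The local bound}

Consider first two regular distributions with $e^{-(D_A+D_B)/d}\ge s_1$. For large $d$, Eq.~(\ref{variance}) allows us to write $g=Z_0+g'$, with $g'$ an independent centered Gaussian variable. As a polynomial in $\ell+w$, the score $W(z_0+\ell+w)$ has coefficients of order $(1+|z_0|)^{4N}$. Section~\ref{gauss} and Eq.~(\ref{heat}) then give
\begin{equation}
\E W(z)\ \ge\ \E V(z_0+\ell+g')-O(d^{-1/4})(1+|z_0|)^{4N}\ \ge\ \big[c-O(d^{-1/4})\big](1+|z_0|)^{4N}\ \ge\ \frac c2 . \label{piece}
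\end{equation}
The second step uses (\ref{Vprop}) and Jensen's inequality, as $\ell+g'$ has mean zero.

Now take any deterministic strategy, in which Alice and Bob click with probabilities $\alpha$ and $\beta$. If $\alpha\beta<\theta$, then (\ref{bell}) is immediate. Suppose $\alpha\beta\ge\theta$. Given a coincidence, $a$ and $b$ are independent, with distributions bounded by $(d/\alpha)\sigma$ and $(d/\beta)\sigma$. Decompose both as in Sect.~\ref{decomposition}. For the regular pieces we may take $e^{D_A}=e^{5td}d/\alpha$ and $e^{D_B}=e^{5td}d/\beta$, so that $e^{D_A+D_B}\le s_1^{-d}$. Equation~(\ref{piece}) applies to each pair of pieces, and for large $d$
\begin{equation}
I\ge\alpha\beta\Big[(1-e^{-td})^2\,\frac c2-2e^{-td}\,W_{\max}\Big]\ge0 .
\end{equation}
Averaging over deterministic strategies proves (\ref{bell}), and with it statement (i).

\subsection{\label{model}A local model beyond the limit}

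Put $\varepsilon=1-v$ and $K=4d/v$, so that (\ref{local}) reads $K^2\eta_A\eta_B\le\varepsilon^{d-1}$. If $K\eta_B>1$, then $\eta_A\le\varepsilon^{d-1}$. Attributing the white noise to Alice's measurements, we obtain a local model from the theorem of Ref.~\cite{Sekatski} quoted in Sect.~\ref{statement}. The case $K\eta_A>1$ is symmetric. In the remaining case we can choose $s_A,s_B\in(0,1]$ with
\begin{equation}
s_As_B=\varepsilon,\qquad K\eta_A\le s_A^{d-1},\qquad K\eta_B\le s_B^{d-1}. \label{split}
\end{equation}

Our model uses spherical caps as in Ref.~\cite{Sekatski}, but one on each side. It arranges that the errors caused by the two caps multiply instead of adding.

\subsubsection{Coincidences}

It suffices to treat measurement operators of rank one, since all others follow by merging outcomes. Write $A_i=(\Tr A_i)\,aa^\dagger$ and $B_j=(\Tr B_j)\,b^*b^T$, where $a$ and $b$ are now unit vectors. Then
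\begin{equation}
\Tr(\rho_v\,A_i\otimes B_j)=\frac{\Tr A_i\,\Tr B_j}{d}\Big[v|a^\dagger b|^2+\frac{1-v}{d}\Big]. \label{target}
\end{equation}
The hidden variables are independent uniform unit vectors $u_A,u_B\in\mathbb{C}^d$ and $\omega\in\mathbb{R}^3$. Alice draws a candidate outcome $i$ with probability $\Tr A_i/d$. She forms $e_A=a-u_Au_A^\dagger a$ and continues only if $|e_A|^2\le s_A$, which has probability $s_A^{d-1}$. Bob does the same with $e_B=b-u_Bu_B^\dagger b$ and $s_B$. They then compute the two-component vectors
\begin{equation}
X=(u_A^\dagger a,\ u_B^\dagger e_A),\qquad Y=(u_A^\dagger b,\ u_B^\dagger b),
\end{equation}
respectively. These satisfy $|X|^2\le1$, $|Y|^2\le2$ and
\begin{equation}
X^\dagger Y=a^\dagger b-e_A^\dagger e_B. \label{estimator}
\end{equation}

Let $n_X$ and $n_Y$ be the unit Bloch vectors of $X$ and $Y$, and let $\Theta$ be the step function. Alice announces her candidate with probability $|X|^2\,(n_X\cdot\omega)\,\Theta(n_X\cdot\omega)$, and Bob announces his with probability $\frac12|Y|^2\,\Theta(n_Y\cdot\omega)$. Otherwise they do not click. This last step is the qubit model of \textit{Kochen and Specker}~\cite{KS}, for which
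\begin{equation}
\E_\omega\big[(n_X\cdot\omega)\,\Theta(n_X\cdot\omega)\,\Theta(n_Y\cdot\omega)\big]=(1+n_X\cdot n_Y)/8 .
\end{equation}
Both candidates are therefore announced with probability $|X^\dagger Y|^2/8$.

We now average over the two caps. On Alice's cap, $a^\dagger e_A=|e_A|^2$ has mean $s_A(d-1)/d$ and second moment $s_A^2(d-1)/(d+1)$. Invariance under the unitaries which fix $a$ gives
\begin{equation}
\E e_A=f_A\,a,\qquad\E e_Ae_A^\dagger=h_A\,aa^\dagger+(f_A-h_A)\frac{\openone}{d},\qquad
f_A=\frac{d-1}{d}s_A,\quad h_A=\frac{d\,s_A^2}{d+1}-\frac{s_A}{d},
\end{equation}
and similarly for Bob. With $f=f_Af_B$ and $h=h_Ah_B$, Eq.~(\ref{estimator}) yields
\begin{equation}
\E|X^\dagger Y|^2=(1-2f+h)\,|a^\dagger b|^2+\frac{f-h}{d}.
\end{equation}
Comparison with (\ref{target}) shows that the coincidence probabilities equal $C\,\Tr(\rho_{v'}A_i\otimes B_j)$, where
\begin{equation}
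1-v'=\frac{f-h}{1-f},\qquad C=\frac{\varepsilon^{d-1}(1-f)}{8d}\ge\frac{\varepsilon^{d-1}}{2K}. \label{C}
\end{equation}

To see that $v'\ge v$, use $s_A+s_B\le1+\varepsilon$ to obtain
\begin{equation}
\frac{\varepsilon(1-f)-(f-h)}{\varepsilon}\ge1-(1+\varepsilon)\frac{(d-1)^2}{d^2}+\frac{\varepsilon d^2}{(d+1)^2}-\frac{1+\varepsilon}{d+1}+\frac1{d^2}.
\end{equation}
The right-hand side is affine in $\varepsilon$. It equals $\frac2d-\frac1{d+1}$ at $\varepsilon=0$ and $\frac{4}{d(d+1)}-\frac{2d+1}{d^2(d+1)^2}$ at $\varepsilon=1$, and both values are positive. Bob lowers the visibility to exactly $v$ as follows: whenever he clicks, with probability $1-v/v'$ he replaces his outcome by a fresh sample from $\Tr B_j/d$.

\subsubsection{Single counts}

By unitary invariance, Alice announces $i$ with probability $S_A\Tr A_i/d$, where $S_A\le s_A^{d-1}/2$ does not depend on her measurement. The same holds for Bob with $S_B\le s_B^{d-1}/2$.

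We use the above strategy with probability $p=\eta_A\eta_B/C$. Equations~(\ref{split}) and (\ref{C}) give $p\le2/K$, $pS_A\le\eta_A$ and $pS_B\le\eta_B$. With probability $\eta_A-pS_A$ only Alice clicks, and she draws her outcome from $\Tr A_i/d$. With probability $\eta_B-pS_B$ only Bob clicks, in the same way. These three probabilities sum to at most $4/K<1$, and otherwise nobody clicks. All coincidence probabilities and both marginals now have their quantum values. They determine the remaining probabilities, which proves statement (ii).

\section{\label{experiment}A proof-of-principle experiment}

Statement (i) is asymptotic, and its measurements require nearly arbitrary unitaries. We now give up the optimal scaling in exchange for explicit constants and simpler receivers, and we return to the double downlink of Ref.~\cite{Kaltenbaek}.

\subsection{Technological baseline}

\subsubsection{Transmitter}

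The satellite carries a pair source and two telescopes. Time is divided into predetermined frames, and each frame is one trial. A pair is emitted in a superposition of the $d$ time bins of a frame, ideally in the state $|\Phi\rangle$. Frames in which neither station clicks do not enter the inequality below, so the source need not be heralded.

\subsubsection{Receiver}

Each receiver applies an independent random phase from $\{\pm1,\pm i\}$ to every time bin, performs a fixed $d$-mode Fourier transform, and records the output port. This is a variant of the measurement used in Refs.~\cite{Brassard,Montanaro}. For phases $x_k$ and port $j$, Alice projects onto $a/\sqrt d$, where
\begin{equation}
a_k=x_k\,e^{2\pi ijk/d}.
\end{equation}
Bob defines $b$ in the same way and projects onto $b^*/\sqrt d$. As before, $z=a^\dagger b/\sqrt d$. Multiple clicks in one frame may be resolved by any local rule. The phases must be chosen anew in each frame, independently of the source and at space-like separation from the other station's measurement.

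\subsection{An explicit Bell inequality}

For these settings and every $d$, all local models satisfy
\begin{equation}
\E\Big[\chi_A\chi_B\Big(|z|^2-1-\frac{320}{d}\Big)\Big]\le\gamma\;\E\,\frac{\chi_A+\chi_B}{2},\qquad\gamma=400\,e^{-18}<6.1\times10^{-6}. \label{explicit}
\end{equation}

\subsubsection{The local bound}

The main step is a level-two inequality with explicit constants. Inequalities of this kind are standard~\cite{ODonnell} and underlie the Bell violation of the hidden matching game~\cite{Buhrman}.

Take a deterministic strategy with click probabilities $\alpha,\beta>0$; if either vanishes, (\ref{explicit}) is trivial. Let $\sigma$ now denote uniform phases and a uniform port. Given a click, the distribution of $a$ is bounded by $(d/\alpha)\sigma$. Its matrix $\Delta_A=\E\,aa^\dagger-\openone$ has zero diagonal. Given a coincidence, we have
\begin{equation}
\E|z|^2=1+\Tr(\Delta_A\Delta_B)/d\le1+\|\Delta_A\|\,\|\Delta_B\|/d. \label{second}
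\end{equation}

Under $\sigma$ with the port fixed, the $a_k$ are independent and uniform on the corners of a square. From $\cosh x\le e^{x^2/2}$ we get $\E e^{2\Real(u^*a_k)}\le e^{|u|^2}$ for all complex $u$. Split the modes into two groups, $a=(a',a'')$. Let $M$ be a matrix with $\|M\|^2=9/10$, and let $Z$ be a standard complex Gaussian vector. Then
\begin{equation}
\E_\sigma e^{2\Real a'^\dagger Ma''}\le\E_\sigma e^{|Ma''|^2}=\E_\sigma\E_Z\,e^{2\Real Z^\dagger Ma''}\le\E_Z\,e^{|M^\dagger Z|^2}=\frac{1}{\det(\openone-MM^\dagger)}\le10 .
\end{equation}
Choose $M$ proportional to the off-diagonal block $\Delta'=\E\,a'a''^\dagger$ of $\Delta_A$. Jensen's inequality gives $2\sqrt{9/10}\,\|\Delta'\|\le\ln(10d/\alpha)$. For a uniformly random split, the mean of $\|\Delta'\|^2$ is $\|\Delta_A\|^2/4$. Hence
\begin{equation}
\|\Delta_A\|^2\le\tfrac{10}{9}\ln^2(10d/\alpha),
\end{equation}
and likewise for Bob.

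With $L=\ln(10d/\sqrt{\alpha\beta})>0$, this gives $\|\Delta_A\|\|\Delta_B\|\le\frac{10}9L^2$. By (\ref{second}), the left-hand side of (\ref{explicit}) is at most
\begin{equation}
\alpha\beta\,\frac{10}{9d}\,(L^2-288)=\sqrt{\alpha\beta}\;\frac{100}{9}\,e^{-L}(L^2-288)\le\gamma\sqrt{\alpha\beta}\le\gamma\,\frac{\alpha+\beta}2,
\end{equation}
since the maximum over $L>0$ lies at $L=18$. This proves (\ref{explicit}).

\subsubsection{The quantum value}

Averaging over the independent phases gives
\begin{equation}
\E_{\sigma\times\sigma}\big[|z|^2\,aa^\dagger\otimes b^*b^T\big]=\openone+\frac1d\sum_{k\ne l}|kk\rangle\langle ll|\ \ge\ \Big(1-\frac1d\Big)\openone+|\Phi\rangle\langle\Phi| . \label{operator}
\end{equation}
If the coincidences are described by a state of fidelity $F$, their mean value of $|z|^2$ is thus at least $1+F-1/d$. Let $n_c$ be the coincidence rate and $n_s$ the mean count rate per station. Inequality (\ref{explicit}) is violated as soon as
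\begin{equation}
F>\frac{321}{d}+\gamma\,\frac{n_s}{n_c}. \label{criterion}
\end{equation}

\subsection{Simultaneous downlink without fair sampling}

\subsubsection{Link budget}

We adopt the figures which Ref.~\cite{Kaltenbaek} gives for a simultaneous link, such as that to Tenerife and Calar Alto (1638~km). The source emits $5\times10^5$ pairs per second, and each downlink attenuates by 31.5~dB. Each station registers $n_s=1350~\mathrm{s}^{-1}$, of which $1000~\mathrm{s}^{-1}$ are background. There are $0.25$ true and $0.025$ accidental coincidences per second, and a pass lasts 300~s.

Thus $n_c=0.275~\mathrm{s}^{-1}$ and $\gamma n_s/n_c<0.03$. We treat accidental coincidences as white noise. Then $F\ge F_0/1.1$, where $F_0$ is the fidelity of the true pairs, including all optical imperfections. Table~\ref{tab} lists the resulting requirements.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|r|c|c|}\hline
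modes $d$ & $F$ (all coincidences) & $F_0$ (true pairs)\\\hline\hline
512 & 0.66 & 0.73\\
1024 & 0.35 & 0.38\\
2048 & 0.19 & 0.21\\\hline
\end{tabular}
\end{center}
\caption{\label{tab}Fidelities sufficient for a violation of (\ref{explicit}) at 63~dB total attenuation with night-time background.}
\end{table}

An insertion loss which acts on signal and background alike changes only the last term of (\ref{criterion}). With a further 10~dB of such loss in each receiver, $d=1024$ and $F\ge0.62$ are still sufficient.

\subsubsection{Description of experiment}

Each station stores the phases and the port for every frame in which it clicks. The number of possible settings is very large, but no individual probability has to be estimated. Following \textit{Zhang et al.}~\cite{Zhang}, we assign to each frame the factor
\begin{equation}
R=1+\frac15\Big[\chi_A\chi_B\Big(|z|^2-1-\frac{320}d\Big)-\gamma\,\frac{\chi_A+\chi_B}2\Big],
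\end{equation}
and we take $d=1024$, so that $R>0$. In any local model, Eq.~(\ref{explicit}) gives $\E R\le1$ conditional on all earlier frames. By Markov's inequality, the inverse of the product of all factors is a valid $p$-value, also against models with memory.

Suppose the coincidences are described by $\rho_v$ with $v=0.8$, which corresponds to a visibility of 0.88 for the true pairs. They are then distributed with density $1-v+v|z|^2$ relative to $\sigma\times\sigma$. Counting pairings of phases gives $\E|z|^4\le2$ and $\E|z|^6\le6$ under $\sigma\times\sigma$. Together with (\ref{operator}), this shows that the coincidences have $\E|z|^2=1+v(1-1/d)$ and $\E|z|^4\le2+4v$.

In a coincidence $R=1+y/5$, with $\E y\ge0.486$, $\E y^2\le2.2$ and $y/5\ge-0.263$. Since $\ln(1+x)\ge x-0.61x^2$ for $x\ge-0.263$, each coincidence contributes at least $0.0435$ to the expected value of $\sum\ln R$. A pass contains 82.5 coincidences on average, and its $8.1\times10^5$ single counts subtract less than $0.5$. The expected gain thus exceeds 3 per pass. After five passes the expected value of $\sum\ln R$ exceeds 15, a level which corresponds to $p<10^{-6}$. Individual runs will fluctuate around the expected value.

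The receivers are demanding. The accidental rate used above corresponds to frames of about 14~ns. For $d=1024$ this means time bins of 13~ps, about 150~Gbit/s of random settings per station, and a Fourier analyzer with 1024 ports whose combined background is $1000~\mathrm{s}^{-1}$. We do not know of an existing receiver with these specifications.

\section{Conclusions}

The loss of a satellite downlink does not force a Bell experiment to assume fair sampling, even in the presence of substantial noise. For $d$ modes and visibility $v$, the critical probability of detecting a pair is $(1-v)^{d+o(d)}$. Every source of fidelity at least $v$ reaches this value, and for white noise no choice of measurements improves on it. For the 63~dB link proposed in Ref.~\cite{Kaltenbaek}, an explicit inequality gives a violation with 512 modes, and 1024 modes are expected to give a significant result within a few passes.

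We have not estimated the correction term in (\ref{law}), and the smallest dimension sufficient for a given link remains open. At $v=0.8$ and 63~dB, statement (ii) excludes $d\le5$, while our explicit test needs several hundred modes. Narrowing this gap would ease the requirements on the receivers.

\begin{thebibliography}{99}

\bibitem{Kaltenbaek} R. Kaltenbaek, M. Aspelmeyer, T. Jennewein, \v{C}. Brukner, A. Zeilinger, M. Pfennigbauer, and W. R. Leeb, ``Proof-of-concept experiments for quantum physics in space,'' arXiv:quant-ph/0308174 (2003).

\bibitem{Yin} J. Yin \textit{et al.}, ``Satellite-based entanglement distribution over 1200 kilometers,'' Science \textbf{356}, 1140 (2017).

\bibitem{Pearle} P. M. Pearle, ``Hidden-variable example based upon data rejection,'' Phys. Rev. D \textbf{2}, 1418 (1970).

\bibitem{Hensen} B. Hensen \textit{et al.}, ``Loophole-free Bell inequality violation using electron spins separated by 1.3 kilometres,'' Nature \textbf{526}, 682 (2015).

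\bibitem{Mycroft} M. E. Mycroft, T. McDermott, A. Buraczewski, and M. Stobi\'nska, ``Proposal for distribution of multi-photon entanglement with optimal rate-distance scaling,'' arXiv:1812.10935.

\bibitem{Cabello} A. Cabello and F. Sciarrino, ``Loophole-free Bell test based on local precertification of photon's presence,'' Phys. Rev. X \textbf{2}, 021010 (2012).

\bibitem{Massar} S. Massar, ``Nonlocality, closing the detection loophole, and communication complexity,'' Phys. Rev. A \textbf{65}, 032121 (2002).

\bibitem{Miklin} N. Miklin, A. Chaturvedi, M. Bourennane, M. Paw{\l}owski, and A. Cabello, ``Exponentially decreasing critical detection efficiency for any Bell inequality,'' arXiv:2204.11726.

\bibitem{Xu} Z.-P. Xu, J. Steinberg, J. Singh, A. J. L\'opez-Tarrida, J. R. Portillo, and A. Cabello, ``Graph-theoretic approach to Bell experiments with low detection efficiency,'' arXiv:2205.05098.

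\bibitem{deGois} C. de Gois, T. S. R. Santos, and C. Vieira, ``Quantum communication and Bell nonlocality require infinite classical communication to simulate,'' arXiv:2609.04182.

\bibitem{Castellano} R. Castellano, P. Sekatski, and N. Brunner, ``The cost of classically simulating quantum communication is as high as it could be,'' arXiv:2610.19060.

\bibitem{Barizien} V. Barizien, N. Brunner, E. Donnadieu, and P. Sekatski, ``All distillable states are multi-copy Bell nonlocal,'' arXiv:2612.24527.

\bibitem{Montanaro} A. Montanaro, ``Quantum states cannot be transmitted efficiently classically,'' Quantum \textbf{3}, 154 (2019).

\bibitem{Laplante} S. Laplante, M. Lauri\`ere, A. Nolin, J. Roland, and G. Senno, ``Robust Bell inequalities from communication complexity,'' Quantum \textbf{2}, 72 (2018).

\bibitem{Sekatski} P. Sekatski, F. Giraud, R. Uola, and N. Brunner, ``Unlimited one-way steering,'' Phys. Rev. Lett. \textbf{131}, 110201 (2023), Result 2.

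\bibitem{Chakrabarti} A. Chakrabarti and O. Regev, ``An optimal lower bound on the communication complexity of Gap-Hamming-Distance,'' arXiv:1009.3460.

\bibitem{Anselm} R. Anselm, M. Ding, D. Gilboa, and S. Grewal, ``Optimal and verifiable quantum advantages in communication complexity,'' arXiv:2610.05585, Lemma 4.3.

\bibitem{Jiang} H. Jiang, Y. T. Lee, and S. S. Vempala, ``A generalized central limit conjecture for convex bodies,'' in \textit{Geometric Aspects of Functional Analysis} (Springer, 2020).

\bibitem{Horodecki} M. Horodecki and P. Horodecki, ``Reduction criterion of separability and limits for a class of distillation protocols,'' Phys. Rev. A \textbf{59}, 4206 (1999).

\bibitem{Lee} C. T. Lee, ``Measure of the nonclassicality of nonclassical states,'' Phys. Rev. A \textbf{44}, R2775 (1991).

\bibitem{Austin} T. Austin, ``The structure of low-complexity Gibbs measures on product spaces,'' Ann. Probab. \textbf{47}, 4002 (2019).

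\bibitem{Eldan} R. Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,'' Probab. Theory Relat. Fields \textbf{176}, 737 (2020).

\bibitem{Anantharam} V. Anantharam, A. Gohari, S. Kamath, and C. Nair, ``On maximal correlation, hypercontractivity, and the data processing inequality studied by Erkip and Cover,'' arXiv:1304.6133.

\bibitem{KS} S. Kochen and E. P. Specker, ``The problem of hidden variables in quantum mechanics,'' J. Math. Mech. \textbf{17}, 59 (1967).

\bibitem{Brassard} G. Brassard, R. Cleve, and A. Tapp, ``Cost of exactly simulating quantum entanglement with classical communication,'' Phys. Rev. Lett. \textbf{83}, 1874 (1999).

\bibitem{ODonnell} R. O'Donnell, \textit{Analysis of Boolean Functions} (Cambridge University Press, 2014).

\bibitem{Buhrman} H. Buhrman, O. Regev, G. Scarpa, and R. de Wolf, ``Near-optimal and explicit Bell inequality violations,'' Theory of Computing \textbf{8}, 623 (2012).

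\bibitem{Zhang} Y. Zhang, S. Glancy, and E. Knill, ``Asymptotically optimal data analysis for rejecting local realism,'' Phys. Rev. A \textbf{84}, 062118 (2011).

\end{thebibliography}

\end{document}
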